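# Exact convex decomposition by never overshooting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraft, Fadaei and Bichler showed that a point of a packing polytope in $[0,1]^n$, scaled down by $\alpha(1+\varepsilon)$, can be written exactly as a convex combination of integer points using $\lceil n^2/\varepsilon^2\rceil-1$ calls to an $\alpha$-integrality-gap verifier. We prove this theorem, with the same bound, by one loop and one expansion of a square. The loop keeps its remainder nonnegative, so the decomposition is read off directly and needs no correction. A weighted version of the argument uses $O(n/\varepsilon^2)$ calls for $\varepsilon\le1$. In this setting, that removes a factor $\log n$ from the bound of Elbassioni, Mehlhorn and Ramezani.

## 1. The theorem and earlier proofs

Let $X\subseteq[0,1]^n$ be a *packing polytope*: if $y\in X$ and $0\le y'\le y$, then $y'\in X$. Let $Z=X\cap\{0,1\}^n$. For $\alpha\ge1$, an *$\alpha$-integrality-gap verifier* is an algorithm $A:\mathbb R^n_{\ge0}\to Z$ such that
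$$\alpha\,\mu\cdot A(\mu)\ge\mu\cdot y\qquad\text{for all }\mu\ge0\text{ and }y\in X.$$

**Theorem 1** (Kraft, Fadaei and Bichler [1]). *Let $x\in X$ and $\varepsilon>0$.*

**(a)** *With at most $\lceil n/\varepsilon^2\rceil-1$ calls to $A$, one can compute a convex combination of points of $Z$ within Euclidean distance $\varepsilon$ of $x/\alpha$.*

**(b)** *With at most $\lceil n^2/\varepsilon^2\rceil-1$ calls to $A$, one can compute a convex combination of points of $Z$ equal to $x/(\alpha(1+\varepsilon))$.*

Part (a) is Theorem 1 of [1]. Part (b) is the main result of that paper, obtained there by combining its Theorems 1–3. Exact equality is what makes the resulting mechanism truthful in expectation.

### Earlier proofs

Carr and Vempala [2] and Lavi and Swamy [3] obtain a decomposition with no loss of $1+\varepsilon$, using the ellipsoid method. Fadaei [4] does so by column generation, without a bound on the number of iterations. There are two elementary proofs with explicit bounds.

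* **Kraft, Fadaei and Bichler [1]** work in three stages. They approach $x/\alpha$ by repeated line searches. They add unit vectors and rescale until the combination dominates the target. Finally, a second iterative algorithm splits and trims the integer points to remove the excess.
* **Elbassioni, Mehlhorn and Ramezani [5]** obtain a dominating combination from Khandekar's multiplicative-weights algorithm for covering programs, and then run their own trimming algorithm. They use $O(s\varepsilon^{-2}\log s)$ calls, where $s$ is the size of the support of $x$. Their result also allows integer points that are not $0/1$ vectors.

Known tools shorten the individual stages. The first stage of [1] is an approximate Carathéodory problem, which the perceptron argument [6] or the Frank–Wolfe method [7] solves. Trimming can be done by deleting coordinates at random, as in [8]. The simplest proof I know how to assemble from existing parts is therefore to run the perceptron, pad to a dominating combination, and then trim.

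### What is new

Our proof never produces an excess. We query the verifier with the outstanding demand **minus the all-ones vector**. A coordinate is then used only when a whole unit of it is owed, and the shift costs nothing in the perceptron estimate. The remainder is a nonnegative vector, so its entries are themselves the missing coefficients.

This eliminates the intermediate dominating combination, the trimming procedure and its analysis. There are also no line searches, exponential weights or duality arguments. Both parts of Theorem 1 follow from the same loop, with their original constants.

Section 2 is the complete proof and uses no outside result beyond Cauchy–Schwarz. Section 3 is an optional strengthening to a linear number of calls.

### Borrowed ideas

The handling of negative weights comes from [3] and [1], and the use of unit vectors from [1]. The squared-norm estimate is the perceptron argument [6]. The loop can be viewed as max-weight queue scheduling with a quadratic potential [9, 10], and approximating fractional schedules by integral ones is a familiar theme in packet switching [11]. The weights in Section 3 resemble the waiting-time weights of [10] and use the normalization of [5].

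## 2. Proof of Theorem 1

Put $p=x/\alpha\in[0,1]^n$. Write $\mathbf 1$ for the all-ones vector and $e_k$ for the $k$th unit vector.

**Two consequences of the packing property.** Coordinates with $p_k=0$ can be deleted, by setting them to $0$ in all queries and answers. So assume that every $p_k$ is positive; the case $x=0$ is trivial. Then $A(e_k)_k\ge p_k>0$, so $e_k\le A(e_k)$. Hence $0,e_1,\dots,e_n\in Z$.

For $w\in\mathbb R^n$, let $w^+$ be its positive part. Let $B(w)\in Z$ be obtained from $A(w^+)$ by zeroing the coordinates where $w_k<0$. Since $w\cdot B(w)=w^+\cdot A(w^+)\ge w^+\cdot p\ge w\cdot p$, the point $z=B(w)$ satisfies
$$w\cdot z\ge w\cdot p,\qquad\text{and}\qquad z_k=1\ \Rightarrow\ w_k\ge0.\tag{1}$$

**The loop.** Fix an integer $T\ge1$. Start with $r^1=p$, and for $t=1,\dots,T-1$ set
$$\boxed{\,z^t=B(r^t+p-\mathbf 1),\qquad r^{t+1}=r^t+p-z^t.\,}$$

We claim that $r^t\ge0$ and $\|r^t\|_2^2\le nt$. Both hold for $t=1$. For the inductive step, put $w=r^t+p-\mathbf 1$ and $z=z^t$, so that
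$$r^t=w+(\mathbf 1-p),\qquad r^{t+1}=w+(\mathbf 1-z).$$
If $z_k=0$, then $r^{t+1}_k\ge r^t_k\ge0$. If $z_k=1$, then $r^{t+1}_k=w_k\ge0$ by (1). Expanding the squares and using (1) gives
$$\|r^{t+1}\|_2^2-\|r^t\|_2^2=2\,w\cdot(p-z)+\|\mathbf 1-z\|_2^2-\|\mathbf 1-p\|_2^2\le n.$$
This proves the claim.

**Reading off the answer.** Summing the updates gives
$$Tp=\sum_{t=1}^{T-1}z^t+\sum_{k=1}^n r^T_k\,e_k.\tag{2}$$

(a) Take $T=\lceil n/\varepsilon^2\rceil$. The average of $0,z^1,\dots,z^{T-1}$ is $p-r^T/T$. Its distance from $p$ is at most $\sqrt{n/T}\le\varepsilon$.

(b) Take $T=\lceil n^2/\varepsilon^2\rceil$. By Cauchy–Schwarz, $\|r^T\|_1\le n\sqrt T\le\varepsilon T$. So the coefficients on the right of (2) are nonnegative and sum to at most $(1+\varepsilon)T$. Divide (2) by $(1+\varepsilon)T$ and give the unused weight to $0\in Z$. ∎

**Cost.** Apart from its one call to $A$, each round uses $O(n)$ additions, subtractions and comparisons. The decomposition in (b) has at most $\lceil n^2/\varepsilon^2\rceil+n$ terms. Since we deleted the zero coordinates, $n$ may be replaced by the support size $s$ in all our upper bounds.

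**The mechanism.** The application is as in [1, 3]. Let $x$ maximize the reported linear welfare over $X$, and put $c=\alpha(1+\varepsilon)$. Sample an outcome from the decomposition of $x/c$, and charge the fractional VCG payments divided by $c$. For every profile of reports, each player's expected utility is exactly $1/c$ times their utility in the fractional VCG mechanism. The mechanism is therefore truthful in expectation, and its expected welfare is at least $1/c$ times the optimum.

## 3. A linear number of calls

Two changes make the loop faster. We let demand arrive at a rate slightly below $p$, and we weight coordinate $k$ by $1/p_k$.

**Theorem 2.** *For $x\in X$ and $\varepsilon>0$, put $N=\lceil 8n(1+\varepsilon)/\varepsilon^2\rceil$. With at most $N$ calls to $A$, one can write $x/(\alpha(1+\varepsilon))$ exactly as a convex combination of at most $N+n+1$ points of $Z$.*

*Proof.* Keep $p$ and $B$ from Section 2, with every $p_k>0$. Put
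$$\theta=\frac{1+\varepsilon/2}{1+\varepsilon}\in(0,1).$$
Start with $r^0=0$. In round $t=1,2,\dots$, set
$$w=r^{t-1}+\theta p-\mathbf 1,\qquad z^t=B\Big(\frac{w_1}{p_1},\dots,\frac{w_n}{p_n}\Big),\qquad r^t=r^{t-1}+\theta p-z^t.$$
As before, $r^t\ge0$. Stop at the first $T\ge1$ for which $\|r^T\|_1\le\varepsilon T/2$. At that point
$$T\theta p=\sum_{t=1}^T z^t+\sum_{k=1}^n r^T_k\,e_k,$$
and the coefficients on the right sum to at most $(1+\varepsilon/2)T$. Divide by this number and give the unused weight to $0$. The result is a convex decomposition of $p/(1+\varepsilon)$ with at most $T+n+1$ terms.

To bound $T$, let $\Phi_t=\sum_k (r^t_k)^2/p_k$. In round $t$, write $z=z^t$. Then $r^{t-1}=w+(\mathbf 1-\theta p)$ and $r^t=w+(\mathbf 1-z)$, so
$$
\begin{aligned}
\Phi_t-\Phi_{t-1}
&=2\sum_k\frac{w_k}{p_k}(\theta p_k-z_k)+\sum_k\frac{(1-z_k)^2-(1-\theta p_k)^2}{p_k}\\
&\le-2(1-\theta)\sum_k w_k+2\theta n\\
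&\le 2n-2(1-\theta)\|r^t\|_1.
\end{aligned}
$$
The first inequality uses $\sum_k w_kz_k/p_k\ge\sum_k w_k$, which follows from (1), together with $1-(1-\theta p_k)^2\le2\theta p_k$. The second uses $w\ge r^t-\mathbf 1$.

Suppose the loop does not stop in rounds $1,\dots,m$, where $m\ge1$. Then $\|r^t\|_1>\varepsilon t/2$ in each of these rounds. Since $\Phi_0=0$ and $2(1-\theta)=\varepsilon/(1+\varepsilon)$, summing gives
$$0\le\Phi_m<2nm-\frac{\varepsilon^2}{4(1+\varepsilon)}\,m(m+1).$$
Thus $m+1<8n(1+\varepsilon)/\varepsilon^2$, and the loop stops within $N$ rounds. ∎

**The dependence on $n$.** For fixed $\varepsilon\le1$, linearly many calls are necessary for any method that builds its decomposition only from unit vectors and points dominated by verifier answers.

To see this, split $n=4m$ coordinates into blocks $S_1,\dots,S_m$ of size four, and take
$$X=\Big\{y\ge0:\ \sum_{i=1}^m\max_{k\in S_i}y_k\le1\Big\},\qquad x=\frac1m\mathbf 1.$$
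Returning the indicator vector of a heaviest block is a verifier with $\alpha=1$. After $q$ calls, at least $4(m-q)$ coordinates have appeared in no answer. In a decomposition of $x/(1+\varepsilon)$, the unit vector of each such coordinate must receive weight $1/(m(1+\varepsilon))\ge1/(2m)$. Hence $4(m-q)/(2m)\le1$, which gives $q\ge n/8$. We make no claim that the dependence on $\varepsilon$ is optimal.
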